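\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\C{\mathcal C}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\lk{\operatorname{lk}}
\def\PD{\operatorname{PD}}
\def\CZ{\operatorname{CZ}}
\def\HF{\operatorname{HF}}
\def\PFH{\operatorname{PFH}}
\def\HFKhat{\widehat{\operatorname{HFK}}}

\title[Detecting the torus knots $T(2,2g+1)$]{Knot Floer homology in small branched covers detects the torus knots $T(2,2g+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $g$, the torus knot $T(2,2g+1)$ is determined by its knot Floer homology together with two integers: the dimensions of the next-to-extremal knot Floer groups of its lifts to the double and the triple branched cover.
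\end{abstract}

\maketitle

\section{Introduction and statement of result}

The torus knot $T(2,2g+1)$ has many imitators. For each $g\geq 2$, Misev~\cite{Mis} constructed infinitely many hyperbolic, fibred, strongly quasipositive knots with the same Seifert form. Misev and Spano~\cite{MS} proved that none of them is an L-space knot, by showing that their knot Floer homology is too large in Alexander degree $-g+1$. Behind this result stands the question whether any knot at all can imitate $T(2,2g+1)$ at the level of Floer homology. The answer is known only for $g\leq 2$.

Here we give a Floer-theoretic characterisation of $T(2,2g+1)$ in every genus. It uses the group studied by Misev and Spano, taken in two branched covers. For a fibred knot $K\subset S^3$ of genus $g$, let $\widetilde K$ be its preimage in the $n$-fold cyclic branched cover $\Sigma_n(K)$, and put
\[ r_n(K)=\dim\HFKhat(\Sigma_n(K),\widetilde K;-g+1). \]
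Floer homology has coefficients in $\F=\Z/2$, and Alexander polynomials of fibred knots are normalised to have constant term $1$.

\begin{theorem}\label{thm:main}
Let $K$ be an L-space knot of genus $g\geq 3$ whose Alexander polynomial begins with $1-t+t^2$. The following are equivalent.
\begin{enumerate}
\item $K$ is the torus knot $T(2,2g+1)$ or its mirror image.
\item $r_2(K)\leq 3$ and $r_3(K)\leq 1$.
\end{enumerate}
\end{theorem}

The theorem applies in particular to L-space knots with the Seifert form of $T(2,2g+1)$. A knot with the bigraded knot Floer homology of $T(2,2g+1)$ is thin, so it has the same full knot Floer complex~\cite{Pet} and is an L-space knot. Together with the known cases $g\leq 2$, we obtain:

\begin{corollary}\label{cor:detect}
For every $g\geq 1$, the torus knot $T(2,2g+1)$ is determined among all knots $K\subset S^3$ by the bigraded group $\HFKhat(S^3,K)$ and the numbers $r_2(K)$, $r_3(K)$.\hfill$\Box$
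\end{corollary}

The covers involved do not depend on $g$. We do not prove that $\HFKhat(S^3,K)$ alone suffices; this remains open for $g\geq 3$.

Below we relate the result to earlier work. Section~\ref{sec:tools} describes the monodromy of a hypothetical counterexample and collects what we need about the Thurston norm and periodic Floer homology. The proof is given in Section~\ref{sec:proof}.

\subsection{Detection, fixed points and branched covers}
Knot Floer homology detects fibredness~\cite{Ghi,Ni1}, and hence the trefoil. For the cinquefoil $T(2,5)$, Baldwin, Hu and Sivek~\cite{BHS} showed that an imitator would have a pseudo-Anosov monodromy without fixed points. Farber, Reinoso and Wang~\cite{FRW} then excluded such monodromies, using the hyperelliptic involution in genus two and train tracks on the five-punctured disc. The link with fixed points holds in general.

\begin{theorem}[Ni~\cite{Ni2}, Ghiggini--Spano~\cite{GS}]\label{thm:fix}
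Let $K$ be a fibred knot of genus $g\geq1$ in a closed oriented $3$-manifold $Y$, with monodromy $\phi$, and let $r=\dim\HFKhat(Y,K;-g+1)$. Then $r$ is the dimension of the symplectic Floer homology $\HF^\sharp(\phi)$, and $\phi$ is freely isotopic to a diffeomorphism with at most $r-1$ fixed points.
\end{theorem}

Since $\widetilde K\subset\Sigma_n(K)$ has monodromy $\phi^n$, condition (2) of Theorem~\ref{thm:main} restricts the periodic points of period at most three. It leaves a single orbit $\alpha$, of period two; for the torus knot, this is the braid axis. Our proof has two steps. First, the L-space condition yields holomorphic curves asymptotic to $\alpha$. They show that $\alpha$ links all other orbits positively, and that the monodromy flow twists around $\alpha$ quickly compared with the genus of $\alpha$. Second, such twisting forces a vertex of the dual Thurston norm ball of $K\cup\alpha$ which can only be accounted for by another orbit of period at most three.

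Two ideas are borrowed. Passing to the zero-surgery on a connected sum, in order to apply the theorem of Lee and Taubes, follows~\cite{BHS,Ni2}. Using the curves counted by the $U$-map to control all orbits of a flow comes from Reeb dynamics~\cite{CHP,CDR}, and goes back to Hofer, Wysocki and Zehnder~\cite{HWZ}.

By Theorem~\ref{thm:main}, the detection problem for $\HFKhat(S^3,K)$ alone is equivalent to the following.

\begin{question}
If $K$ has the knot Floer homology of $T(2,2g+1)$ with $g\geq 3$, must $r_2(K)=3$ and $r_3(K)=1$?
\end{question}

\section{Monodromies, the Thurston norm and periodic Floer homology}\label{sec:tools}

Throughout this section, $K$ satisfies the hypotheses and condition (2) of Theorem~\ref{thm:main}, but not condition (1). Then $K$ is not a torus knot, because the Alexander polynomial of $T(p,q)$ begins with $1-t+t^p$ for $2\leq p<q$. After mirroring, $K$ has a positive L-space surgery.

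We use the following properties of non-trivial L-space knots. They are fibred, and support the tight contact structure if they have a positive L-space surgery~\cite{Ghi,Ni1,He}. Their knot Floer homology has dimension at most one in each Alexander degree~\cite{OS1}. Their Alexander polynomial begins with $1-t$~\cite{HW}. In particular, $r_1(K)=1$.

\subsection{The monodromy of a counterexample}
Let $M$ be the exterior of $K$, let $F$ be the fibre, and let $M_0$ be the piece of the JSJ decomposition containing $\partial M$. The rest of $M$ is a union, possibly empty, of exteriors $E_i$ of non-trivial fibred knots $C_i$. The fibre meets $E_i$ in $w_i\geq 1$ fibres of $C_i$, which the monodromy permutes cyclically.

\begin{lemma}\label{lem:jsj}
The piece $M_0$ is hyperbolic, and $w_i\geq 3$ for all $i$.
\end{lemma}

\begin{proof}
We have $\Delta_K(t)=\Delta_{K_i}(t)\Delta_{C_i}(t^{w_i})$, where $K_i$ is obtained from $K$ by replacing the companion $C_i$ with the unknot. Both $K_i$ and $C_i$ are L-space knots, by a theorem of Hanselman, Rasmussen and Watson~\cite{HRW}. If $w_i=1$, then $\Delta_{K_i}$ has no linear term, so $K_i$ is trivial. Then the part of $F$ outside $E_i$ is an annulus and $\partial E_i$ is boundary parallel, which is false. If $w_i=2$, then $\Delta_{K_i}$ begins with $1-t+2t^2$, which is impossible.

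Thus $w_i\geq 3$, and $M_0$ is not a composing space. If it were a cable space, $K$ would be a $(w_1,q)$-cable with $q>w_1$ by~\cite{Hom}, and $\Delta_K$ would have no quadratic term. So $M_0$ is hyperbolic.
\end{proof}

Let $\phi$ be the Nielsen--Thurston representative of the monodromy. It is pseudo-Anosov on $F_0=F\cap M_0$. Let $c$ be the fractional Dehn twist coefficient at $\partial F$.

\begin{lemma}\label{lem:orbits}
In the interior of $F_0$, the map $\phi$ has exactly one periodic orbit $\alpha$ of period at most three. Its period is two, and $\phi^2$ rotates its prongs non-trivially. Moreover, $0<c<\frac12$ and $c\neq\frac13$.
\end{lemma}

\begin{proof}
Every fixed point of $\phi^n$ in the interior of $F_0$ is an essential fixed point class by itself. Its index is $1$ if the prongs are rotated, and negative otherwise. If $nc\in\Z$, then $\partial F$ contributes a further class, of negative index; see~\cite{JG}. By Theorem~\ref{thm:fix}, there are no essential classes for $n=1,3$, and at most two for $n=2$.

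The Lefschetz zeta function of $\phi$ is $\Delta_K(t)/(1-t)=1+t^2+\ldots$, so $\phi^2$ has Lefschetz number $2$. By Lemma~\ref{lem:jsj}, $\phi^2$ has no fixed points in the $E_i$. Hence it has exactly two essential classes, both interior points of index $1$, and $\phi$ exchanges them.

It also follows that $2c,3c\notin\Z$. Finally, $c\geq 0$ by tightness~\cite{HKM}, and $|c|\leq\frac12$ for every fibred knot in $S^3$ by work of Gabai; see~\cite{KR}.
\end{proof}

We identify periodic orbits with closed orbits of the suspension flow. We will need a smooth model of $\phi$; compare~\cite{CC}.

\begin{lemma}\label{lem:smooth}
Given finitely many periodic orbits of $\phi$ in the interior of $F_0$, there is an area-preserving diffeomorphism $\psi$ of $F$ with the following properties.
\begin{enumerate}
\item $\psi$ is freely isotopic to $\phi$, relative to $\alpha$ and the given orbits.
\item Near each point of $\alpha$ and each component of $\partial F_0$, the first return map of $\psi$ is a rigid rotation, through the angle by which the first return map of $\phi$ rotates the prongs.
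\item Every orbit of $\psi$ of period at most three, other than $\alpha$, has period three and is homotopic in $M\setminus\alpha$ into some $E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Collapse each boundary component of $F_0$ to a point. Mark these points, the points of $\alpha$, and all singularities. In flat coordinates near a marked point, $\phi$ is an isometry composed with the flow of the Hamiltonian $xy$ for a fixed time. Multiply this Hamiltonian by a radial function which vanishes near the marked point and equals $1$ outside a small disc. The new map is an isometry near the marked points, and it is smooth in area-preserving polar coordinates. The modified flow preserves the sectors between the stable and unstable prongs.

If the discs are small, a new fixed point of the $n$-th iterate, $n\leq 3$, lies close to a marked point fixed by $\phi^n$. By Lemma~\ref{lem:orbits}, this marked point belongs to $\alpha$, or comes from $\partial F$, or comes from some $\partial E_i$. In the first two cases the sectors are rotated, so no new fixed point occurs.

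Now remove small round discs about the collapsed boundary components, and extend the map over the surfaces $F\cap E_i$ in the right isotopy class. By Moser's argument, the extension can be taken to preserve area.
\end{proof}

\subsection{The Thurston norm of the link $K\cup\alpha$}\label{sec:norm}
Remove two small invariant discs about $\alpha$ from $F$, and call the result $F^\circ$. Its mapping torus $N$ is the exterior of the link $K\cup\alpha$, which has linking number two. We identify $H_1(N)$ with $\Z^2$ by the coordinates
\[ d=\lk(\,\cdot\,,K),\qquad \ell=\lk(\,\cdot\,,\alpha). \]
For a closed orbit, $d$ is the period. On the two boundary tori of $N$, the flow has the directions
\[ \mu_K+c\lambda_K=(1,2c),\qquad \lambda_\alpha+\theta\mu_\alpha=(2,\theta). \]
Here $\theta$ is the rotation number of $\alpha$ with respect to its Seifert framing. It is rational, and by Lemma~\ref{lem:orbits} it is not an integer.

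Let $\C\subset H_1(N;\R)$ be the cone spanned by the closed orbits of the pseudo-Anosov suspension flow on $N_0=N\cap M_0$, including those on $\partial N_0$. It is spanned by finitely many of them~\cite{Fr}. It contains $(1,2c)$ and $(2,\theta)$. It also contains the meridian $\mu_i$ of each $C_i$, since the orbits on $\partial E_i$ are homologous to positive multiples of $\mu_i$.

Let $x$ be the Thurston norm on $H^1(N;\R)$. Let $-T\in H_1(N)$ be Poincar\'e dual to the Euler class of the tangent bundle of the fibres, relative to the outward normal on $\partial N$. Thus $d(T)=-\chi(F^\circ)=2g+1$. We use the following translated and rescaled copy of the dual norm ball:
\[ P=\{v\in H_1(N;\R) : u(T-2v)\leq x(u)\text{ for all }u\in H^1(N;\R)\}. \]
It is invariant under $v\mapsto T-v$, and $\min_P u=\frac12(u(T)-x(u))$. Let $g_i$ be the genus of $C_i$.

\begin{lemma}\label{lem:polygon}
There is a polygon $P_0$ with non-empty interior such that
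\[ P=P_0+\sum_i\,[0,(2g_i-1)\mu_i]. \]
Both $P_0$ and $P$ contain $0$ and span the cone $\C$.
\end{lemma}

\begin{proof}
The Thurston norm is additive under gluing along incompressible tori~\cite[Proposition~3.5]{EN}, and so is the relative Euler class. The piece $E_i$ contributes $(2g_i-1)|u(\mu_i)|$ to $x(u)$, and $(2g_i-1)\mu_i$ to $T$. This gives the formula, with $P_0$ defined by the contributions $x_0$ and $T_0$ of $N_0$. Since $N_0$ is hyperbolic and $H^1(N)\to H^1(N_0)$ is injective, $x_0$ is a norm. So $P_0$ has non-empty interior.

By the theorems of Thurston and Fried~\cite{Th,Fr}, we have $u(T_0)\leq x_0(u)$, with equality exactly when $u\geq 0$ on $\C$. Equivalently, $P_0$ contains $0$ and spans $\C$. The same holds for $P$, as $\mu_i\in\C$.
\end{proof}

\subsection{Periodic Floer homology}
We refer to~\cite{Hu,LT} for the definitions. Let $f$ be a non-degenerate area-preserving diffeomorphism of a closed surface $\Sigma$ of genus $G$. Let $Y$ be its mapping torus, $V$ the tangent bundle of the fibres, and $\omega$ the closed $2$-form on $Y$ induced by the area form. The $\mathrm{Spin}^c$ structures $\mathfrak s_\Gamma$ on $Y$ are indexed by the classes $\Gamma\in H_1(Y)$, with
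\[ c_1(\mathfrak s_\Gamma)=c_1(V)+2\PD(\Gamma). \]
The \emph{degree} of $\Gamma$ is $\Gamma\cdot\Sigma$, and $\Gamma$ is \emph{monotone} if $[\omega]$ is a real multiple of $c_1(\mathfrak s_\Gamma)$.

For monotone $\Gamma$, the group $\PFH(f,\Gamma)$ is the homology of a complex generated by finite sets of closed orbits with multiplicities, of total class $\Gamma$, in which hyperbolic orbits have multiplicity one. A relative homology class $S$ with $\partial S=a-b$, for generators $a$ and $b$, has an index
\[ I(S)=c_\tau(S)+Q_\tau(S)+\CZ^I_\tau(a)-\CZ^I_\tau(b). \]
Here $\tau$ is a framing of the orbits, $c_\tau$ is the relative Euler number of $V$, and $Q_\tau$ is the relative self-intersection number. An orbit of multiplicity $m$ contributes to $\CZ^I_\tau$ the sum of the Conley--Zehnder indices of its first $m$ iterates. The index is additive under concatenation, and
\begin{equation}\label{eq:ambiguity}
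I(S+[\Sigma])=I(S)+2(\deg\Gamma+1-G).
\end{equation}
There is a map $U$ on $\PFH(f,\Gamma)$, induced by counting holomorphic currents of index $2$ in $\R\times Y$ through a generic point $(0,z)$. The cylinders $\R\times\gamma$ over closed orbits $\gamma$ are holomorphic.

\begin{theorem}[Lee--Taubes~\cite{LT}, Kutluhan--Lee--Taubes~\cite{KLT}]\label{thm:LT}
If $\Gamma$ is monotone and $0<\deg\Gamma<G-1$, then $\PFH(f,\Gamma)$ and $\HF^+(-Y,\mathfrak s_\Gamma)$ are isomorphic $\F[U]$-modules.
\end{theorem}

We state the next theorem for Heegaard Floer homology, again using~\cite{KLT}; compare~\cite{OS2}.

\begin{theorem}[Kronheimer--Mrowka~{\cite[Section~41]{KM}}]\label{thm:KM}
For a closed, oriented, irreducible $3$-manifold $Y$, the Thurston norm of $u\in H^1(Y;\R)$ is the maximum of $\langle c_1(\mathfrak s)\cup u,[Y]\rangle$ over all $\mathfrak s$ with $\HF^+(-Y,\mathfrak s)\neq 0$.
\end{theorem}

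Holomorphic curves enter our proof only through the following lemma.

\begin{lemma}\label{lem:positive}
Let $\Gamma$ be as in Theorem~\ref{thm:LT}, and suppose that $U\neq 0$ on $\PFH(f,\Gamma)$. Let $\gamma$ be a closed orbit of minimal period greater than $\deg\Gamma$. Then there is a class $S$ between two generators with $I(S)=2$ and $S\cdot\gamma>0$, such that $S\cdot\gamma'\geq 0$ for all closed orbits $\gamma'$ of minimal period greater than $\deg\Gamma$.
\end{lemma}

\begin{proof}
Choose generic points $z_m$ converging to a point $z\in\gamma$. For each $m$, a holomorphic current of index $2$ passes through $(0,z_m)$. By monotonicity their energies are bounded, so a subsequence converges to a broken current of the same degree. This limit meets $\R\times\gamma$ at $(0,z)$, and its degree is too small for it to contain $\R\times\gamma$. The intersection is therefore isolated and positive, and it persists for large $m$. Let $S$ be the class of such a current. Both inequalities follow from positivity of intersections.
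\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the notation and the assumptions of Section~\ref{sec:tools}.

\begin{proposition}\label{prop:axis}
The function $\ell$ is positive on $\C\setminus\{0\}$, and $\ell(T)\leq 2\lfloor\theta\rfloor+1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:smooth}, we can choose $\psi$ with closed orbits $\gamma_0,\gamma_1,\gamma_2$, different from $\alpha$, such that $\gamma_1$ and $\gamma_2$ span $\C$ and $\gamma_0$ has direction $(1,2c)$. Indeed, orbits in the interior of $N_0$ are retained by part (1) of that lemma, and the directions of those on $\partial N_0$ are provided by part (2). All three orbits have period at least three, and $\ell(\gamma_0)>0$.

\smallskip
\emph{1.~A closed mapping torus.} Let $J=T(2,2n+1)$ with $n$ large, and let $Y$ be the zero-surgery on $K\#J$. It is the union of the exteriors of $K$ and $J$, glued by $\mu_J=\mu_K$ and $\lambda_J=-\lambda_K$. It fibres with fibre $\Sigma$ of genus $G=g+n$, and $H_2(Y)$ is generated by $[\Sigma]$.

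We represent the monodromy by $\psi$ on $F$ and by the periodic map of order $4n+2$ on the fibre of $J$. On an annulus between the two we use a linear twist, whose rotation number runs from $c$ to $-1/(4n+2)$. Since $0<c<\frac12$, the points of period at most two in this annulus form one circle of fixed points, whose orbits are meridians of $K$. A small Hamiltonian perturbation replaces the circle with an elliptic orbit $e$ and a hyperbolic orbit $h$. A further small perturbation makes the map non-degenerate while retaining $\gamma_0,\gamma_1,\gamma_2$. Call the resulting map $f$.

The class $\Gamma$ of degree two is monotone, since $b_2(Y)=1$. Its generators are
\[ e^2,\qquad eh,\qquad \alpha,\qquad \beta, \]
where $\beta$ is the braid axis of $J$.

\smallskip
\emph{2.~The $U$-map is non-zero.} For a knot $L$ and $i>0$, the group $\HF^+(S^3_0(L),i)$ is the homology of the mapping cone of $v_i+h_i\colon A_i^+\to B^+$. On the towers, this map is $U^{V_i(L)}(1+U^i)$; see~\cite{OS3,NW}. So $U\neq0$ on this group if $V_i(L)\geq 2$, and by duality the same holds for the opposite orientation.

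For an L-space knot, the $V_i$ are the torsion coefficients of the Alexander polynomial. Thus
\[ V_{g-1}(K)=V_{g-2}(K)=1,\qquad V_i(K)\geq 2\quad\text{for }i\leq g-3, \]
and likewise for $J$, with $n$ in place of $g$. The connected sum formula of Borodzik and Livingston~\cite{BL} for L-space knots gives
\[ V_{G-3}(K\#J)=\min_{i+j=G-3}\bigl(V_i(K)+V_j(J)\bigr)\geq 2. \]
Since $\langle c_1(\mathfrak s_\Gamma),[\Sigma]\rangle=-2(G-3)$, conjugation symmetry and Theorem~\ref{thm:LT} show that $U\neq 0$ on $\PFH(f,\Gamma)$.

\smallskip
\emph{3.~Indices.} Frame $\alpha$ and $\beta$ by their Seifert framings, and frame $e$ and $h$ by the gluing torus. Then
\begin{gather*}
\CZ_\tau(\alpha)=2\lfloor\theta\rfloor+1,\qquad \CZ_\tau(\beta)=1,\\
\CZ_\tau(h)=0,\qquad \CZ_\tau(e)=\CZ_\tau(e^2)=\eps,
\end{gather*}
for a sign $\eps=\pm1$ which we need not determine.

For each generator $a$, we choose a class $S_a$ from $a$ to $e^2$. Let $S_{e^2}=0$, and let $S_{eh}$ be an annulus in the gluing torus. Let $S_\alpha$ be given by a Seifert surface of $\alpha$ meeting $K$ twice, and $S_\beta$ by a disc bounded by $\beta$ and meeting $J$ twice. These surfaces are embedded and induce the chosen framings, so $Q_\tau$ vanishes on them. By the definition of $T$, we have $c_\tau(S_\alpha)=-\ell(T)$. Also $c_\tau(S_\beta)=-1$, as $S_\beta$ is a pair of pants transverse to the flow. Hence
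\begin{equation}\label{eq:indices}
\begin{gathered}
I(S_{e^2})=0,\qquad I(S_{eh})=-\eps,\qquad I(S_\beta)=-2\eps,\\
I(S_\alpha)=2\lfloor\theta\rfloor+1-\ell(T)-2\eps.
\end{gathered}
\end{equation}
These numbers do not depend on $n$. Every class from $a$ to $b$ has the form $S_a-S_b+j[\Sigma]$, and by~\eqref{eq:ambiguity} its index is
\[ I(S_a)-I(S_b)+j(6-2G). \]
We take $n$ so large that index $2$ forces $j=0$.

\smallskip
\emph{4.~Intersections.} Apply Lemma~\ref{lem:positive} to $\gamma_i$, where $i=1$ or $2$. We obtain a class $S=S_a-S_b$ of index $2$. For every closed orbit $\gamma\neq\alpha$ in $M$, we have $S\cdot\gamma=\delta\,\ell(\gamma)$, where $\delta\in\{-1,0,1\}$ is the coefficient of $\alpha$ in $a-b$. Now $S\cdot\gamma_i>0$ excludes $\delta=0$, and $S\cdot\gamma_0\geq0$ excludes $\delta=-1$. So $a=\alpha$, $b\neq\alpha$ and $\ell(\gamma_i)>0$. This proves the first assertion.

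Finally, $I(S_\alpha)-I(S_b)=2$ and~\eqref{eq:indices} give
\[ \ell(T)=2\lfloor\theta\rfloor-1-2\eps-I(S_b)\leq 2\lfloor\theta\rfloor+1, \]
because $-2\eps-I(S_b)$ is one of $-2\eps$, $-\eps$ and $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The monodromy of $T(2,2g+1)$ is periodic, with exceptional orbits of periods $2$ and $2g+1$. Its square has two fixed points and its cube has none. Both have fractional Dehn twist coefficient strictly between $0$ and $1$, so their complexes for $\HF^\sharp$ have just one further generator, at the boundary. By Theorem~\ref{thm:fix}, (1) implies (2).

Now assume that (2) holds and (1) fails, so that Proposition~\ref{prop:axis} applies. Let $\rho$ be the maximum of $\ell/d$ on $\C\setminus\{0\}$. Then
\begin{equation}\label{eq:rho}
\rho\geq\theta/2>0,\qquad \rho\geq 2c.
\end{equation}
By Lemma~\ref{lem:polygon}, the polygon $P$ has an edge $[0,v]$ on the ray $\ell=\rho d$. We have $v\neq T$, since otherwise $P\subset\C\cap(T-\C)$ would be a segment. So $T-v$ is a non-zero element of $P\subset\C$, and Proposition~\ref{prop:axis} gives
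\begin{equation}\label{eq:height}
\ell(v)<\ell(T)\leq 2\lfloor\theta\rfloor+1.
\end{equation}
We will show that $v$ has to be a sum of closed orbits of period at most three, and that no such orbits are available.

\smallskip
\emph{1.~A second closed mapping torus.} Let $Q$ be a pair of pants, with an area-preserving involution which exchanges two boundary circles. Join $F^\circ$ to $Q$ by three annuli, attaching the two exchanged circles to the circles around $\alpha$. This gives a closed surface of genus $g+2$.

Fix a large odd integer $m$. Extend $\psi$ and the involution over the annuli by twist maps, so that the direction of the suspension flow turns monotonically
\[ \text{from }\lambda_\alpha+\theta\mu_\alpha\text{ to }\lambda_\alpha-2m\mu_\alpha,\qquad
\text{and from }\mu_K+c\lambda_K\text{ to }\mu_K-\tfrac m2\lambda_K. \]
Let $f'$ be the resulting map and $Z$ its mapping torus. Then $Z$ is the union of $N$ and the cable space $N'$, the mapping torus of $Q$, along two tori.

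The group $H_1(N')$ is freely generated by the exceptional Seifert fibre and the circle glued to $\mu_\alpha$. Sending these to $(1,-m)$ and $(0,1)$ agrees with $(d,\ell)$ on both tori. So $d$ and $\ell$ extend to integral classes on $Z$. Together with the class dual to one of the two tori, they form a basis of $H^1(Z;\R)$. We identify the classes in $H_1(Z;\R)$ having intersection number zero with the tori with $\R^2$, by means of $(d,\ell)$.

The Euler class of the fibration of $Z$ is dual to $-T'$, where $T'=T+(1,-m)$. For $u$ in the span of $d$ and $\ell$, the Thurston norm on $Z$ is $x(u)+|u(1,-m)|$, by additivity. So the analogue of the polygon $P$ for $Z$ is
\[ P'=P+[0,(1,-m)]. \]

\smallskip
\emph{2.~The vertex $v$ carries Floer homology.} For small $\eta>0$, the function $(\rho-\eta)d-\ell$ attains its minimum on $P'$ only at $v$. So $v$ is a vertex of $P'$. By Theorem~\ref{thm:KM}, the polygon $P'$ is the convex hull of the real classes of those $\Gamma\in H_1(Z)$ for which
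\begin{equation}\label{eq:nonzero}
\HF^+(-Z,\mathfrak s_\Gamma)\neq 0.
\end{equation}
Hence~\eqref{eq:nonzero} holds for some $\Gamma$ with real class $v$.

In particular, $v$ has integer coordinates. Now~\eqref{eq:height} gives $\ell(v)\leq 2\lfloor\theta\rfloor<2\theta$, since $\theta$ is not an integer. By~\eqref{eq:rho}, $d(v)=\ell(v)/\rho<4$. Thus
\begin{equation}\label{eq:degree}
1\leq d(v)\leq 3.
\end{equation}
It follows that no $\mu_i$ lies on the ray $\ell=\rho d$. Otherwise, by Lemma~\ref{lem:polygon}, the edge $[0,v]$ would contain the sum of $[0,\mu_i]$ and an edge of $P_0$, giving $d(v)>w_i\geq 3$.

\smallskip
\emph{3.~There are no generators in the class $\Gamma$.} We claim that $\ell/d<\rho$ on every closed orbit of $f'$ of period at most three. There are four cases.
\begin{itemize}
\item In $N$, such an orbit is homologous to a multiple of some $\mu_i$, by Lemma~\ref{lem:smooth}. The claim follows from the previous step.
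\item In the twist region at $\alpha$, its class is $(2,j)$ for an integer $j\leq\theta$. Then $j<\theta\leq2\rho$.
\item In the twist region at $K$, its direction is $(1,2y)$, where $y\leq c$ has denominator at most three. By Lemma~\ref{lem:orbits}, $2y<2c\leq\rho$.
\item In $N'$, we have $\ell/d=-m$.
\end{itemize}
The claim persists under a small Hamiltonian perturbation which makes $f'$ non-degenerate. Since $\ell(v)=\rho\,d(v)$, it follows from~\eqref{eq:degree} that no set of closed orbits has total class $\Gamma$.

\smallskip
\emph{4.~Monotonicity.} We are still free to choose $m$, the area $s$ of $Q$, and the areas of the annuli. The class $\PD[\omega]$ is the asymptotic cycle of the flow, and is not changed by Hamiltonian perturbations. It has intersection number zero with the tori, and equals
\[ A+A'+s\,(1,-m). \]
Here $A$ is the contribution of $N$, which satisfies $d(A)>0$ and does not depend on $m$. The contribution $A'$ of the annuli can be made arbitrarily small for fixed $m$. As $s$ varies, the ratio $\ell/d$ of $\PD[\omega]$ can therefore be given any value strictly between $-m$ and $\ell(A)/d(A)$.

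The class $-c_1(\mathfrak s_\Gamma)$ is dual to
\[ T'-2v=\bigl(2g+2-2d(v),\ \ell(T)-2\ell(v)-m\bigr). \]
Its first coordinate is at least $2$, by~\eqref{eq:degree} and $g\geq 3$. So its ratio $\ell/d$ lies in the above interval when $m$ is large. Hence we can arrange that $\Gamma$ is monotone.

Finally, $0<\deg\Gamma\leq 3<(g+2)-1$, so Theorem~\ref{thm:LT} applies. Together with the third step, it gives
\[ \HF^+(-Z,\mathfrak s_\Gamma)\cong\PFH(f',\Gamma)=0. \]
This contradicts~\eqref{eq:nonzero}. Hence (2) implies (1).
\end{proof}

\end{document}
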